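\documentclass[a4paper,11pt]{article}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\Ex}{\mathop{\mathbb{E}}\nolimits}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cut}{\operatorname{cut}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\trel}{t_{\mathrm{rel}}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\Otilde}{\widetilde{O}}
\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\let\epsilon=\varepsilon

\title{Degree-independent algorithms\\ for the antiferromagnetic Ising model on line graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

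\begin{document}

\maketitle

\begin{abstract}
We prove that Glauber dynamics for the antiferromagnetic Ising model on an $m$-vertex line graph has relaxation time $\Theta(m)$ at every fixed temperature. The constants depend neither on the degrees nor on the external fields. Such a bound was previously known only for bounded degree or at high temperature. It leads to an $\Otilde(m^2/\epsilon^2)$-time approximation scheme for the partition function and an $\Otilde(m^{3/2})$-time sampler. The proof applies a Bochner-type inequality to line graphs of bipartite graphs, and reduces the general case to that one by a random splitting of vertices. We also show that, when the temperature is part of the input, approximating the partition function is equivalent to approximately counting perfect matchings. By a recent theorem on the latter problem, it can therefore be done in time polynomial in all the parameters.
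\end{abstract}

\section{Introduction}

The antiferromagnetic Ising model is a spin system in which neighbouring sites prefer to disagree. At low temperature its typical configurations are large cuts, and on general graphs its partition function is hard even to approximate~\cite{SlySun}. Line graphs, which include the kagome and pyrochlore lattices, are a notable exception. They are also close to the limit of tractability, since Jerrum~\cite{Jerrum26} has shown that hardness returns on the slightly larger class of quasi-line graphs.

Let $\Gamma=(V,E)$ be a simple graph with $m\geq1$ edges. Its \emph{line graph} $L(\Gamma)$ has vertex set~$E$, two edges being adjacent if they share an endpoint. A \emph{configuration} is a vector $\sigma\in\{-1,+1\}^E$ of spins, and $\cut(\sigma)$ is the number of adjacent pairs with opposite spins. For an interaction strength $\beta\geq0$ and external fields $\nu=(\nu_e)\in\reals^E$, the partition function is
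\begin{equation}\label{eq:Z}
Z_{\beta,\nu}(L(\Gamma))=\sum_\sigma w(\sigma),\qquad\text{where}\quad
w(\sigma)=\exp\Big(\beta\cut(\sigma)+\sum_{e:\,\sigma_e=+1}\nu_e\Big).
\end{equation}
The \emph{Gibbs distribution} is $\pi=w/Z_{\beta,\nu}(L(\Gamma))$. A step of \emph{Glauber dynamics} selects $e\in E$ uniformly at random and redraws $\sigma_e$ from its conditional distribution under~$\pi$, given the other spins. Its \emph{relaxation time} $\trel$ is the reciprocal of its spectral gap. Its \emph{mixing time} $\tmix$ is the number of steps needed to come within variation distance~$\frac14$ of~$\pi$ from the worst initial state.

The algorithmic study of this model was begun by Dyer, Heinrich, Jerrum and M\"uller~\cite{DHJM}. Using McQuillan's winding method~\cite{McQuillan}, they gave a fully polynomial randomised approximation scheme (FPRAS) for the partition function, gave a sampler, and proved that Glauber dynamics mixes rapidly. The constants in their analysis depend on the maximum degree $\Delta$ of~$\Gamma$, and as derived they are exponential in~$\beta\Delta$ (see Lemma~3 and Section~5.2 of~\cite{DHJM}). For bounded~$\Delta$ much more is now known. Bencs, Csikv\'ari and Regts~\cite{BCR} found a deterministic approximation scheme, and Chen, Liu and Vigoda~\cite{CLV} proved that $\tmix=O(m\log m)$; see also Chen and Gu~\cite{ChenGu}.

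Two recent papers remove the degree restriction in part. Chen, Chen and Zhang~\cite{CCZ} prove degree-independent spectral independence for log-concave holant problems, and deduce relaxation time $O(m)$ for matchings and $b$-matchings. Their bound depends on how many edges at a vertex may be occupied, and on the range of the odds for inserting an edge. For the Ising model both quantities grow with~$\Delta$. Closest to our work is a result of Guo, Spielman and Zhang~\cite{GSZ}, which for our model gives a spectral gap of at least $(1-2\tanh(\beta/2))/m$, for all degrees and fields. This bound is positive only when $\beta<\ln3$.

Here we treat all degrees, all fields and all~$\beta$ together. Put $R=(2+\beta)m^2+\sum_e|\nu_e|$. The notation $\Otilde$ hides a factor polynomial in $\beta$ and $\log R$. In the first two theorems, arithmetic operations and exponentials have unit cost, and the input is~$\Gamma$, which can be recovered from $L(\Gamma)$ in linear time~\cite{Roussopoulos}.

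\begin{theorem}\label{thm:FPRAS}
There is a randomised algorithm that, given $\Gamma$, $\beta\geq0$, $\nu\in\reals^E$ and $0<\epsilon<1$, estimates $Z_{\beta,\nu}(L(\Gamma))$ within relative error~$\epsilon$, with probability at least~$\frac34$, in time $\Otilde(\ee^{16\beta}m^2\epsilon^{-2})$.
\end{theorem}

\begin{theorem}\label{thm:sampler}
There is a randomised algorithm that, given $\Gamma$, $\beta\geq0$, $\nu\in\reals^E$ and $0<\delta<\frac12$, outputs a configuration whose distribution is within variation distance $\delta$ of~$\pi$, in time $\Otilde(\ee^{12\beta}m^{3/2}\log\delta^{-1})$.
\end{theorem}

Both algorithms rest on the following theorem, which is our principal result.

\begin{theorem}\label{thm:Glauber}
For every $\Gamma$, $\beta\geq0$ and $\nu\in\reals^E$, Glauber dynamics on $L(\Gamma)$ satisfies
$$
m\leq\trel\leq2\ee^{8\beta}m\qquad\text{and}\qquad \tmix=O\big((1+\beta)\ee^{8\beta}m^2+m\log R\big).
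$$
If $\Gamma$ is bipartite then $\trel\leq\ee^{2\beta}m$.
\end{theorem}

Thus the relaxation time has the optimal order in~$m$ on every instance. Exponential dependence on~$\beta$ is necessary, and the bound for bipartite~$\Gamma$ is sharp to within a factor~2 for every~$\beta$ (Lemma~\ref{lem:cycle}). The kagome and pyrochlore lattices are both line graphs of bipartite graphs. Because the fields are arbitrary, the theorem also covers every antiferromagnetic two-spin system with positive edge weights $b_{++},b_{--},b_{+-}$ on a line graph. Such a system is the model~\eqref{eq:Z} with $\ee^{2\beta}=b_{+-}^2/(b_{++}b_{--})$ and fields that depend on the degrees.

Although Glauber dynamics must slow down as $\beta$ grows, other algorithms need not. Our last result has no fixed parameter at all.

\begin{theorem}\label{thm:uniform}
There is an FPRAS for $Z_{\beta,\nu}(L(\Gamma))$ when the input consists of $\Gamma$ together with the rational numbers $\ee^\beta\geq1$ and $\ee^{\nu_e}>0$, written in binary.
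\end{theorem}

This theorem is proved by a reduction, and its depth lies in the FPRAS for perfect matchings in general graphs recently obtained by OpenAI~\cite{OpenAI}. That result cannot be avoided, since Theorem~\ref{thm:uniform} implies it (Lemma~\ref{lem:PM}). Theorems~\ref{thm:FPRAS}--\ref{thm:Glauber} do not use it.

Two natural strengthenings of Theorem~\ref{thm:Glauber} remain open. We expect that $\tmix=O_\beta(m\log m)$ on all line graphs, but we have not proved this, and for bounded degree the mixing bound of~\cite{CLV} is better than ours. We also do not know whether $\ee^{8\beta}$ can be replaced by $\ee^{2\beta}$ when $\Gamma$ is not bipartite.

\section{Overview of the approach}\label{sec:overview}

Write $\sigma^e$ for $\sigma$ with the spin of~$e$ reversed, and $\sigma_{-e}$ for the spins other than that of~$e$. For a real function $f$ on configurations, let $\Ex_ef=\Ex_\pi[f\mid\sigma_{-e}]$ and
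$$
\calE(f)=\sum_{e\in E}\Ex_\pi\Var_\pi(f\mid\sigma_{-e})=\sum_{e\in E}\Ex_\pi(f-\Ex_ef)^2.
$$
The transition matrix of Glauber dynamics is $P=\frac1m\sum_e\Ex_e$. It is an average of orthogonal projections in $L^2(\pi)$, so its eigenvalues are nonnegative. We need three standard consequences of the spectral theorem~\cite[Chapters 12 and~13]{LevinPeres}. First,
\begin{equation}\label{eq:trel}
\trel=m\,\sup\big\{\Var_\pi f/\calE(f):f\text{ not constant}\big\}.
\end{equation}
Second, for any initial distribution~$\mu$,
\begin{equation}\label{eq:L2}
\|\mu P^t-\pi\|_{\mathrm{TV}}\leq\tfrac12\,\ee^{-t/\trel}\,\|\mu/\pi-1\|_{L^2(\pi)}.
\end{equation}
Third, if the chain $(X_t)$ is stationary, then
\begin{equation}\label{eq:average}
\Var\Big(\frac1N\sum_{t=1}^Nf(X_t)\Big)\leq\frac{2\trel}N\Var_\pi f.
\end{equation}
Our task is therefore to prove a \emph{Poincar\'e inequality} $\Var_\pi f\leq C\,\calE(f)$ in which $C$ depends only on~$\beta$.

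When $\Gamma$ is bipartite, a configuration can be viewed as an arrangement of particles, one for each edge, which sit at the vertices and repel each other there. We let each particle jump along its edge at a rate that increases with the number of particles beside it, as in a zero-range process. To this auxiliary process we apply the discrete Bochner method of Boudou, Caputo, Dai Pra and Posta~\cite{BCDP}. (For other recent uses of the method in sampling, see~\cite{GJMPPS,Haqi}.) The jump rates may be exponentially large or small in~$\Delta$, so a direct comparison with Glauber dynamics would be useless. Instead we use the $L^2$ duality argument, going back to H\"ormander~\cite{Hormander}, that is commonly used to prove the Brascamp--Lieb variance inequality. The rates then disappear from the final bound.

An odd cycle destroys the particle picture, and we restore it by conditioning. Take two independent samples and reveal their common part. On the edges where they disagree we see an Ising model at~$2\beta$ with no field. This observation is essentially Lemma~6 of~\cite{DHJM}. Next, multiply the hidden spins by those of an independent auxiliary model and reveal the products, a change of variables in the style of Ginibre~\cite{Ginibre}. For a suitable auxiliary model, the effect is to split every vertex in two so that the graph becomes bipartite, while the field remains zero. The two samples are then still exchangeable, and this ensures that the conditioning loses at most half of the variance.

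\section{The Ising model and particles}\label{sec:particles}

Let $d_v$ be the degree of $v$ in~$\Gamma$, and let $S_v(\sigma)=\sum_{e\ni v}\sigma_e$. The number of pairs of edges at~$v$ with opposite spins is $(d_v^2-S_v^2)/4$. Hence
\begin{equation}\label{eq:quadratic}
\pi(\sigma)\propto\exp\Phi(\sigma),\qquad\text{where}\quad
\Phi(\sigma)=-\frac\beta4\sum_{v\in V}S_v(\sigma)^2+\frac12\sum_{e\in E}\nu_e\sigma_e.
\end{equation}

For the rest of this section suppose that $\Gamma$ is bipartite, with parts $A$ and~$B$. Place a particle for each edge~$e$ at its end in~$A$ if $\sigma_e=+1$, and at its end in~$B$ otherwise. Let $n_v=n_v(\sigma)$ be the number of particles at~$v$, and put $q=\ee^{-2\beta}$. Since $S_v^2=(2n_v-d_v)^2$, the factor $\exp(-\beta S_v^2/4)$ is a constant multiple of $q^{\binom{n_v}2}\ee^{\beta(d_v-1)n_v}$. The second factor here can be shared among the particles at~$v$. So there are positive numbers $K$ and $a_e(\pm1)$ such that
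\begin{equation}\label{eq:particles}
\pi(\sigma)=K\prod_{e\in E}a_e(\sigma_e)\prod_{v\in V}q^{\binom{n_v}2}.
\end{equation}

For $T\subseteq E$, let $W_T(\sigma)$ be the right-hand side of~\eqref{eq:particles} with the particles of~$T$ removed. That is, we omit the factors $a_e$ for $e\in T$, and do not count these particles in the numbers~$n_v$. Observe that $W_T(\sigma)$ does not depend on the spins in~$T$. If the particle of~$e$ is at~$v$, define its \emph{rate} by
$$
c_e(\sigma)=W_{\{e\}}(\sigma)/\pi(\sigma)=a_e(\sigma_e)^{-1}q^{-(n_v-1)}.
$$
Removing two particles from the same vertex multiplies $q^{\binom{n_v}2}$ by $q^{-(n_v-1)}q^{-(n_v-2)}$. Therefore, for distinct edges $e$ and~$e'$,
\begin{equation}\label{eq:pair}
W_{\{e,e'\}}(\sigma)=\pi(\sigma)\,c_e(\sigma)\,c_{e'}(\sigma)\times
\begin{cases}q,&\text{if their particles are at the same vertex;}\\1,&\text{otherwise.}\end{cases}
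\end{equation}

\section{The Poincar\'e inequality}\label{sec:Poincare}

The aim of this section is the following bound.

\begin{theorem}\label{thm:Poincare}
For every $\Gamma$, $\beta\geq0$, $\nu\in\reals^E$ and $f:\{-1,+1\}^E\to\reals$, we have $\Var_\pi f\leq2\ee^{8\beta}\calE(f)$.
\end{theorem}

We begin with the bipartite case, where the constant is better.

\begin{lemma}\label{lem:bipartite}
If $\Gamma$ is bipartite then $\Var_\pi f\leq\ee^{2\beta}\calE(f)$.
\end{lemma}

\begin{proof}
All expectations are with respect to~$\pi$, and we may assume that $\Ex f=0$. Write $\nabla_eg(\sigma)=g(\sigma^e)-g(\sigma)$, and consider the operator $\calL g=\sum_ec_e\nabla_eg$. Since $\pi c_e=W_{\{e\}}$ does not depend on~$\sigma_e$, this is the generator of an irreducible Markov chain that is reversible with respect to~$\pi$. Its range thus consists of all functions of mean zero. Choose $g$ with $\calL g=f$, and put $y_e=c_e\nabla_eg$, so that $f=\sum_ey_e$. Reversing $\sigma_e$ changes the sign of $\pi y_e=W_{\{e\}}\nabla_eg$, and so
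\begin{equation}\label{eq:centred}
\Ex_ey_e=0.
\end{equation}

We claim that
\begin{equation}\label{eq:Bochner}
\Ex f^2\geq q\sum_e\Ex y_e^2.
\end{equation}
Fix distinct edges $e,e'$, and partition the configurations into squares $\{\sigma,\sigma^e,\sigma^{e'},\sigma^{ee'}\}$. On each square $W_{\{e,e'\}}$ is constant, while the sum of $\nabla_eg\,\nabla_{e'}g$ over the four corners is
$$
\big(g(\sigma)-g(\sigma^e)-g(\sigma^{e'})+g(\sigma^{ee'})\big)^2\geq0.
$$
Hence $\sum_\sigma W_{\{e,e'\}}\nabla_eg\,\nabla_{e'}g\geq0$. By~\eqref{eq:pair}, this says that
$$
\Ex[y_ey_{e'}]\geq(1-q)\Ex[y_ey_{e'}I_{e,e'}],
$$
where $I_{e,e'}$ is the indicator of the event that the two particles are at the same vertex. Let $Y_v$ be the sum of $y_e$ over the particles at~$v$. Each particle is at exactly one vertex, so $\sum_{e\neq e'}y_ey_{e'}I_{e,e'}=\sum_vY_v^2-\sum_ey_e^2$, the first sum being over ordered pairs. Thus
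$$
\Ex f^2=\sum_e\Ex y_e^2+\sum_{e\neq e'}\Ex[y_ey_{e'}]\geq q\sum_e\Ex y_e^2+(1-q)\sum_v\Ex Y_v^2,
$$
and \eqref{eq:Bochner} follows because $q\leq1$.

Finally, using \eqref{eq:centred}, then Cauchy--Schwarz, and then~\eqref{eq:Bochner},
$$
\Ex f^2=\sum_e\Ex[fy_e]=\sum_e\Ex[(f-\Ex_ef)\,y_e]\leq\calE(f)^{1/2}\Big(\sum_e\Ex y_e^2\Big)^{1/2}\leq\big(q^{-1}\calE(f)\Ex f^2\big)^{1/2}.
$$
Rearranging gives $\Ex f^2\leq q^{-1}\calE(f)$.
\end{proof}

Now let $\Gamma$ be arbitrary. Fix an orientation of its edges, and set $o_{v,e}=+1$ if $v$ is the head of~$e$ and $o_{v,e}=-1$ if it is the tail. Consider the following experiment.
\begin{enumerate}
\item Draw $\sigma$ and $\sigma'$ independently from~$\pi$. Let $D=\{e:\sigma_e\neq\sigma'_e\}$, and let $D(v)$ be the set of edges of~$D$ incident with~$v$.
\item Draw $\eta\in\{-1,+1\}^D$ with probability proportional to
\begin{equation}\label{eq:eta}
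\exp\Big(-\frac\beta2\sum_{v\in V}\Big(\sum_{e\in D(v)}o_{v,e}\,\eta_e\Big)^2\Big).
\end{equation}
\item Put $\xi_e=\eta_e\sigma_e$ for $e\in D$, and reveal $\calG=(\sigma+\sigma',\xi)$.
\end{enumerate}
The vector $\sigma+\sigma'$ determines $D$ and the common spins outside~$D$. Given~$\calG$, the only thing still hidden is $\tau=\sigma|_D$, and $\sigma'|_D=-\tau$.

From $\calG$ we construct a graph $\Gamma_\calG$ with edge set~$D$. Each $v\in V$ is split into two vertices $v^+$ and~$v^-$. An edge $e\in D(v)$ is attached to $v^+$ if $o_{v,e}\xi_e=+1$, and to $v^-$ otherwise. The signs $o_{v,e}\xi_e$ at the two ends of~$e$ are opposite, so $\Gamma_\calG$ is bipartite, with parts $\{v^+:v\in V\}$ and $\{v^-:v\in V\}$.

\begin{lemma}\label{lem:split}
Conditioned on~$\calG$, the distribution of $\tau$ is the Gibbs distribution on $L(\Gamma_\calG)$ with interaction strength $4\beta$ and zero field.
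\end{lemma}

\begin{proof}
Fix the value of $\sigma+\sigma'$. Let $T_v$ be the sum of the common spins at~$v$, and let $U_v=\sum_{e\in D(v)}\tau_e$. Then $S_v(\sigma)=T_v+U_v$ and $S_v(\sigma')=T_v-U_v$, so $S_v(\sigma)^2+S_v(\sigma')^2=2T_v^2+2U_v^2$. The field terms in $\Phi(\sigma)+\Phi(\sigma')$ depend only on $\sigma+\sigma'$. By~\eqref{eq:quadratic}, the conditional probability of~$\tau$ is therefore proportional to $\exp(-\frac\beta2\sum_vU_v^2)$.

Given~$\tau$, the value $\xi$ is revealed precisely when $\eta_e=\xi_e\tau_e$ for all $e\in D$. The normalising constant in~\eqref{eq:eta} depends only on~$D$. Hence the probability of~$\tau$ given~$\calG$ is proportional to
$$
\exp\Big(-\frac\beta2\sum_v\Big[\Big(\sum_{e\in D(v)}\tau_e\Big)^2+\Big(\sum_{e\in D(v)}o_{v,e}\xi_e\tau_e\Big)^2\Big]\Big).
$$
Let $S_{v^+}$ and $S_{v^-}$ be the sums of $\tau_e$ over the edges attached to $v^+$ and $v^-$. The two inner sums above are $S_{v^+}+S_{v^-}$ and $S_{v^+}-S_{v^-}$. The cross terms in their squares cancel, leaving
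$$
\exp\Big(-\frac{4\beta}4\sum_v\big(S_{v^+}^2+S_{v^-}^2\big)\Big).
$$
This is \eqref{eq:quadratic} for the graph $\Gamma_\calG$, with strength $4\beta$ and zero field.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Poincare}]
Expectations now refer to the experiment above. By Lemma~\ref{lem:split}, the conditional distribution of $\tau$ is invariant under $\tau\mapsto-\tau$, and this map exchanges $\sigma$ and~$\sigma'$. So $f(\sigma)$ and $f(\sigma')$ have the same conditional distribution given~$\calG$. Call their common conditional mean~$\bar f$. Since $\sigma$ and $\sigma'$ are independent,
\begin{equation}\label{eq:half}
\Var_\pi f=\tfrac12\Ex\big(f(\sigma)-f(\sigma')\big)^2\leq\Ex\big(f(\sigma)-\bar f\big)^2+\Ex\big(f(\sigma')-\bar f\big)^2=2\Ex\Var(f(\sigma)\mid\calG).
\end{equation}
For fixed~$\calG$, regard $f(\sigma)$ as a function of~$\tau$, and apply Lemma~\ref{lem:bipartite} to $\Gamma_\calG$ at strength~$4\beta$. Averaging over~$\calG$ gives
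$$
\Ex\Var(f(\sigma)\mid\calG)\leq\ee^{8\beta}\sum_{e\in E}\Ex\Var(f(\sigma)\mid\calG,\sigma_{-e}),
$$
where edges outside $D$ contribute zero. Conditioning on less information can only increase the expected conditional variance. So the last sum is at most $\sum_e\Ex\Var(f(\sigma)\mid\sigma_{-e})=\calE(f)$. Combining this with~\eqref{eq:half} completes the proof.
\end{proof}

\section{Positive results for approximate computation}\label{sec:pos}

Throughout this section $C=2\ee^{8\beta}$. We use two simple facts. The values of $\log w$ lie in an interval of length at most~$R$. Also, if we store $\log w(\sigma)$ and the sums $S_v(\sigma)$, then a step of Glauber dynamics takes constant time.

\subsection{Sampling and counting}

We follow the usual annealing scheme; see for example~\cite{SVV}. For real~$s$, let $Z(s)=\sum_\sigma w(\sigma)^s$. When $0\leq s\leq1$, the distribution $w^s/Z(s)$ is the Gibbs distribution with parameters $s\beta$ and~$s\nu$. Theorem~\ref{thm:Poincare} applies to it with constant at most~$C$, so by~\eqref{eq:trel} its Glauber dynamics has relaxation time at most~$Cm$. Define
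$$
\gamma=\frac1{2\sqrt{Cm}},\qquad s_0=0,\qquad s_1=\frac1R,\qquad s_{i+1}=\min\{1,(1+\gamma)s_i\}\quad(i\geq1).
$$
Let $\ell$ be the first index with $s_\ell=1$, so $\ell=O(\sqrt{Cm}\log R)$. Write $\pi_i=w^{s_i}/Z(s_i)$, and let $P_i$ be Glauber dynamics for~$\pi_i$.

\begin{lemma}\label{lem:warm}
For $0\leq i<\ell$ we have $\|\pi_i/\pi_{i+1}-1\|_{L^2(\pi_{i+1})}^2\leq\ee-1<2$.
\end{lemma}

\begin{proof}
Let $z(s)=\log Z(s)$. Then $z''(s)$ is the variance of $\log w$ under $w^s/Z(s)$, so $z''(s)\leq R^2$ for every real~$s$. Now let $0<s\leq1$, and write $g_e=\log w(\sigma^e)-\log w(\sigma)$. The conditional variance of $\log w$ given $\sigma_{-e}$ is
$$
\frac{g_e^2}{4\cosh^2(sg_e/2)}\leq\frac1{s^2},
$$
because $\cosh u\geq|u|$. Theorem~\ref{thm:Poincare} therefore gives $z''(s)\leq Cm/s^2$.

With $h=s_{i+1}-s_i$,
$$
\sum_\sigma\frac{\pi_i(\sigma)^2}{\pi_{i+1}(\sigma)}=\exp\big(z(s_i+h)-2z(s_i)+z(s_i-h)\big)\leq\exp\Big(h^2\max_{|s-s_i|\leq h}z''(s)\Big).
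$$
For $i=0$ the exponent is at most $h^2R^2=1$. For $i\geq1$ we have $h\leq\gamma s_i$, and the maximum is over values $s\in[s_i/2,1]$, so the exponent is at most $4\gamma^2Cm=1$. The squared norm in the statement is the left-hand side minus~1.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sampler}]
Start from the uniform distribution~$\pi_0$. For $i=1,\ldots,\ell$ in turn, run $P_i$ for $t=\lceil Cm\log(\ell/\delta)\rceil$ steps. By \eqref{eq:L2} and Lemma~\ref{lem:warm}, $\|\pi_{i-1}P_i^t-\pi_i\|_{\mathrm{TV}}\leq\delta/\ell$. A Markov kernel does not increase variation distance, so by induction the distribution after stage~$i$ is within $i\delta/\ell$ of~$\pi_i$. The running time is $O(\ell t)=\Otilde(C^{3/2}m^{3/2}\log\delta^{-1})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:FPRAS}]
For $1\leq i\leq\ell$, the function $\psi_i=w^{s_{i-1}-s_i}$ has mean $Z(s_{i-1})/Z(s_i)$ under~$\pi_i$. The product of these means is $2^m/Z(1)$. Since $\psi_i$ is proportional to $\pi_{i-1}/\pi_i$, Lemma~\ref{lem:warm} shows that its relative variance (the variance divided by the squared mean) is less than~2.

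Suppose first that we have independent exact samples from $\pi_1,\ldots,\pi_\ell$. From the $i$th, run $P_i$ for $N=\lceil256\,Cm\ell/\epsilon^2\rceil$ steps, and let $r_i$ be the average of $\psi_i$ along the run. By~\eqref{eq:average}, $r_i$ has relative variance at most $4Cm/N$. The product $r=r_1\cdots r_\ell$ thus has mean $2^m/Z(1)$, and relative variance at most
$$
(1+4Cm/N)^\ell-1\leq\exp(\epsilon^2/64)-1\leq\epsilon^2/32.
$$
By Chebyshev's inequality, $r$ is within relative error $\epsilon/2$ of its mean with probability at least~$\frac78$. In that event $2^m/r$ is within relative error $\epsilon$ of $Z(1)=Z_{\beta,\nu}(L(\Gamma))$.

In place of exact samples, use $\ell$ independent runs of the sampler with $\delta=1/(8\ell)$, stopping the $i$th run after stage~$i$. This adds at most $\frac18$ to the probability of failure. The total time is $O(\ell N+\ell^2Cm\log(8\ell))=\Otilde(C^2m^2\epsilon^{-2})$.
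\end{proof}

\subsection{Glauber dynamics}

The usual bound on mixing time in terms of $\trel$ has a factor $\log(1/\min_\sigma\pi(\sigma))$, which may be of order $\beta m\Delta+\sum_e|\nu_e|$. We avoid it by showing that the chain soon leaves the states of very small weight. Let $H(\sigma)=\max_\tau\log w(\tau)-\log w(\sigma)$.

\begin{lemma}\label{lem:drift}
From any initial state, Glauber dynamics satisfies $\Ex H(X_t)\leq R\,\ee^{-t/(2m)}+2(1+\beta)m$.
\end{lemma}

\begin{proof}
Fix $\sigma$, and again let $g_e=\log w(\sigma^e)-\log w(\sigma)$. The function $\Phi$ in~\eqref{eq:quadratic} is a concave quadratic on~$\reals^E$, and $g_e=-2\sigma_e\partial_e\Phi(\sigma)-2\beta$. So for any configuration~$\tau$,
$$
\Phi(\tau)-\Phi(\sigma)\leq\sum_e(\tau_e-\sigma_e)\,\partial_e\Phi(\sigma)=\sum_{e:\,\tau_e\neq\sigma_e}(g_e+2\beta).
$$
Hence $H(\sigma)\leq\sum_e\max\{g_e,0\}+2\beta m$. When $e$ is selected, its spin is reversed with probability $1/(1+\ee^{-g_e})$. Since $g/(1+\ee^{-g})\geq\frac12\max\{g,0\}-1$ for all real~$g$,
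$$
\Ex[H(X_{t+1})\mid X_t=\sigma]=H(\sigma)-\frac1m\sum_e\frac{g_e}{1+\ee^{-g_e}}\leq\Big(1-\frac1{2m}\Big)H(\sigma)+1+\beta.
$$
Iterate this inequality, starting from $H(X_0)\leq R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Glauber}]
The upper bounds on $\trel$ follow from \eqref{eq:trel}, Theorem~\ref{thm:Poincare} and Lemma~\ref{lem:bipartite}. For the lower bound take $f(\sigma)=\sigma_e$, for which $\calE(f)=\Ex_\pi\Var_\pi(f\mid\sigma_{-e})\leq\Var_\pi f$.

Let $t_0=\lceil2m\log R\rceil$. By Lemma~\ref{lem:drift}, $\Ex H(X_{t_0})\leq3(1+\beta)m$. So with probability at least~$\frac78$ we have $H(X_{t_0})\leq24(1+\beta)m$, and then
$$
\pi(X_{t_0})\geq2^{-m}\ee^{-H(X_{t_0})}\geq\ee^{-25(1+\beta)m}.
$$
For the point mass $\mu$ at a state~$\sigma$, the norm in~\eqref{eq:L2} is at most $\pi(\sigma)^{-1/2}$. From any state satisfying the above bound, a further $t_1=\lceil14(1+\beta)m\,\trel\rceil$ steps therefore bring the chain within distance $\frac12\ee^{-3/2}<\frac18$ of~$\pi$. Thus $\tmix\leq t_0+t_1$.
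\end{proof}

\subsection{Interaction strength as part of the input}

We use the following result as a black box. A simplified proof has been given by Liu and Meng~\cite{LiuMeng}.

\begin{theorem}[OpenAI~\cite{OpenAI}]\label{thm:OpenAI}
There is an FPRAS for the number of perfect matchings in an arbitrary finite simple graph.
\end{theorem}

The idea of the reduction is to simulate the interaction at a vertex by a prescribed degree, together with extra edges whose weights form a geometric progression.

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
We may assume that $\Gamma$ has no isolated vertices. Write $Z=Z_{\beta,\nu}(L(\Gamma))$. If $\ee^\beta\leq1+\epsilon/m^2$ then $1\leq\ee^{\beta\cut(\sigma)}\leq\ee^{\epsilon/2}$ for all~$\sigma$, and we output $\prod_e(1+\ee^{\nu_e})$. Otherwise let $q=\ee^{-2\beta}$, and let $M>m$ be the least integer with $2mq^{M-m}\leq\epsilon/4$. Then $M$ is polynomially bounded in $m$ and~$1/\epsilon$.

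Identify $\sigma$ with the set $F$ of edges of spin~$+1$, and let $k_v$ be the degree of $v$ in~$F$. Since $k(d-k)=k(d-1)-2\binom k2$,
$$
w(\sigma)=\prod_{e\in F}\lambda_e\prod_{v\in V}q^{\binom{k_v}2},\qquad\text{where}\quad\lambda_{\{u,v\}}=\exp\big(\nu_{\{u,v\}}+\beta(d_u+d_v-2)\big).
$$
Form a weighted multigraph $\Gamma^*$ as follows. Give each $e\in E$ the weight $\lambda_eq^{2(M-1)}$. Add a new vertex~$*$, and join it to each $v\in V$ by $2M$ parallel edges of weights $1,q,\ldots,q^{2M-1}$. The weight of an edge set is the product of the weights of its edges. Let $Z^*$ be the total weight of the edge sets in which every $v\in V$ has degree exactly~$M$.

Fix the part $F$ of such a set that lies in~$E$, and consider a vertex $v$ with $k_v=k$. By the $q$-binomial theorem, the choices of $M-k$ new edges at~$v$ have total weight
$$
q^{\binom{M-k}2}\qbinom{2M}{M-k}=Q\,q^{-k(M-1)}q^{\binom k2}\,\theta_k,
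$$
where
$$
Q=q^{\binom M2}\qbinom{2M}M\qquad\text{and}\qquad\theta_k=\prod_{i=1}^k\frac{1-q^{M-i+1}}{1-q^{M+i}}.
$$
The factors $q^{-k_v(M-1)}$ cancel the factors $q^{2(M-1)}$ on the edges of~$F$. Also $1-kq^{M-m}\leq\theta_k\leq1$ and $\sum_vk_v\leq2m$. Therefore
$$
(1-\epsilon/4)\,Z\leq Q^{-|V|}Z^*\leq Z.
$$

It remains to estimate~$Z^*$, which we do by standard gadgets. Split $Z^*$ into $2M|V|+1$ nonnegative terms according to the degree of~$*$. In each term all degrees are prescribed. Following Tutte~\cite{Tutte}, replace a vertex of degree $d$ and prescribed degree~$r$ by a copy of $K_{d,d-r}$ with unit weights, and attach its $d$ edges to distinct vertices on the first side. The result is a simple graph, and the total weight of its perfect matchings is the term in question multiplied by the known factor $\prod(d-r)!$.

All perfect matchings have the same size, so we may scale the weights to be positive integers. For an edge $\{a,b\}$ of weight~$t$, take a simple acyclic digraph on $O(1+\log t)$ nodes with exactly $t$ paths from its source $a$ to its sink~$b$. Replace each inner node $x$ by an edge $\{x^{\mathrm{in}},x^{\mathrm{out}}\}$, and each arc $(x,y)$ by an edge $\{x^{\mathrm{out}},y^{\mathrm{in}}\}$, where $a^{\mathrm{out}}=a$ and $b^{\mathrm{in}}=b$. Substitute this gadget for the edge $\{a,b\}$. The gadget is bipartite with equal sides, so a perfect matching covers either both or neither of $a,b$ by gadget edges. By acyclicity, the gadget can be matched in $t$ ways in the first case and in one way in the second.

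Each term is now a known rational multiple of the number of perfect matchings in a simple graph of polynomial size. Use Theorem~\ref{thm:OpenAI} to estimate every term within relative error~$\epsilon/4$, with total failure probability at most~$\frac14$. Adding the estimates and dividing by $Q^{|V|}$ gives the required approximation to~$Z$.
\end{proof}

In particular, there is an FPRAS for the number of maximum cuts in a line graph. The size $c$ of such a cut can be found in polynomial time~\cite{Arbib}, and $\ee^{-\beta c}Z_{\beta,0}(L(\Gamma))$ exceeds the number of configurations attaining it by at most $2^m\ee^{-\beta}$.

\section{Negative results for strong interactions}\label{sec:neg}

We finish with the two limitations mentioned in the Introduction. The first is Glauber's classical calculation for the cycle~\cite{Glauber}.

\begin{lemma}\label{lem:cycle}
If $\Gamma$ is a cycle of even length $m$ and $\nu=0$, then $\trel\geq\frac12(\ee^{2\beta}+1)\,m$.
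\end{lemma}

\begin{proof}
Number the edges cyclically. Then $\Ex_i\sigma_i=-\frac12(\sigma_{i-1}+\sigma_{i+1})\tanh\beta$. It follows that $\sum_i(-1)^i\sigma_i$ is an eigenfunction of~$P$ with eigenvalue $1-(1-\tanh\beta)/m$. Finally, $1-\tanh\beta=2/(\ee^{2\beta}+1)$.
\end{proof}

The second shows that any algorithm with the guarantee of Theorem~\ref{thm:uniform} must be able to count perfect matchings approximately.

\begin{lemma}\label{lem:PM}
An FPRAS for the problem of Theorem~\ref{thm:uniform} yields an FPRAS for the number of perfect matchings in an arbitrary graph.
\end{lemma}

\begin{proof}
Let $\Gamma$ have $p$ perfect matchings, and set $\nu_{\{u,v\}}=\beta(4-d_u-d_v)$. With $k_v$ as before,
$$
\log w(\sigma)=\beta\sum_v\big(k_v(d_v-k_v)+k_v(2-d_v)\big)=\beta|V|-\beta\sum_v(k_v-1)^2.
$$
Hence $p\leq\ee^{-\beta|V|}Z_{\beta,\nu}(L(\Gamma))\leq p+2^m\ee^{-\beta}$. Take $\ee^\beta=\lceil2^{m+3}/\epsilon\rceil$, and estimate the middle quantity within relative error~$\epsilon/4$. Return zero if the estimate is less than~$\frac12$, and return the estimate otherwise.
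\end{proof}

\end{document}
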